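# Game models without discreteness: automatic units, coherence, and an exact criterion for innocence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhart and Hirschowitz construct a category of games and strategies from a simplicial system of plays, assuming that hiding and insertion are discrete fibrations and that two zipping squares are pullbacks. We remove these hypotheses. Canonical associativity is equivalent to a connectedness condition, and this condition alone produces units on the copycat-invariant strategies. When hiding is fibred in groupoids and zipping holds up to equivalence, every strategy is invariant, and we determine exactly when the canonical associator gives a bicategory. We also replace their sufficient conditions for innocence by necessary and sufficient ones, for both set-valued and groupoid-valued strategies. The results cover saturated AJM games.

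## 1. Introduction

### 1.1 The setting

A **play system** $X$ on a set of arenas is the data of [1], with no further axioms. It gives a small category $X_{A_0\dots A_n}$ for every list of arenas with $0\le n\le3$. Every weakly increasing word $i_0\dots i_m$ with $m\le3$ gives a functor $u\mapsto u_{i_0\dots i_m}$ into $X_{A_{i_0}\dots A_{i_m}}$, strictly functorially in the word.

When a list is fixed we write $X_{012}$, $X_{02}$, and so on, with indices referring to positions in it. Reversing all lists gives another play system, so every statement has a mirror image.

**Hiding** is the functor $X_{012}\to X_{02}$, and **insertion** is $a\mapsto a_{00}$. The **zipping functors** are
$$X_{0123}\to X_{012}\times_{X_{02}}X_{023},\qquad X_{0123}\to X_{013}\times_{X_{13}}X_{123}.$$
We call $X$

- **strict** if hiding is a discrete fibration and the zipping functors are isomorphisms;
- **groupoidal** if hiding is a fibration in groupoids (a Grothendieck fibration in which every morphism is cartesian) and the zipping functors are equivalences.

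Neither notion puts a condition on insertion.

A **strategy** $A\to B$ is a presheaf on $X_{AB}$. For $0\le n\le3$, let $m_n(\sigma_1,\dots,\sigma_n)$ be the left Kan extension of $u\mapsto\prod_i\sigma_i(u_{i-1,i})$ along $u\mapsto u_{0n}$. It is the presheaf generated by elements $\langle u;x_1,\dots,x_n\rangle$ at $u_{0n}$, where $x_i\in\sigma_i(u_{i-1,i})$, subject to
$$\langle u;(x_i)\rangle\cdot g_{0n}=\langle u';(x_i\cdot g_{i-1,i})\rangle\qquad(g:u'\to u).\tag{1}$$
As in [1], **composition** is $\sigma\tau=m_2(\sigma,\tau)$ and **copycat** is $I=m_0$. Write $c_a\in I(a_{00})$ for the generators of copycat.

There are natural maps $L:m_3(\sigma,\tau,\upsilon)\to(\sigma\tau)\upsilon$, $R:m_3(\sigma,\tau,\upsilon)\to\sigma(\tau\upsilon)$, $\lambda:\sigma\to I\sigma$ and $\rho:\sigma\to\sigma I$:
$$L\langle w;x,y,z\rangle=\langle w_{023};\langle w_{012};x,y\rangle,z\rangle,\qquad R\langle w;x,y,z\rangle=\langle w_{013};x,\langle w_{123};y,z\rangle\rangle,$$
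$$\lambda(x)=\langle p_{001};c_{p_0},x\rangle,\qquad \rho(x)=\langle p_{011};x,c_{p_1}\rangle\qquad(x\in\sigma(p)).$$
A strategy $\sigma$ is **left-invariant** if $\lambda_\sigma$ is invertible, **right-invariant** if $\rho_\sigma$ is, and **invariant** if both are.

### 1.2 Best previous results

A *game setting* [1] is a play system whose hidings and insertions are discrete fibrations and whose zipping functors are bijective on objects. Theorem 2.15 of [1] states that composition is then associative and unital up to isomorphism. (A condition on morphisms is also needed; see Example 1.) Theorem 4.13 of [1] states that innocent strategies form a subcategory under three more hypotheses: locality of hiding, locality of copycat, and view-analyticity.

That paper leaves the bicategorical version open. It remarks without proof that hiding could be a non-discrete fibration. It also leaves saturated AJM games open, suggesting that stacks should replace sheaves.

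Later work goes in three directions.

- **Internal categories.** Melliès [2] builds bicategories of games from an internal category. Eberhart, Hirschowitz and Laouar [3] refine this using factorisation systems. Behr, Melliès and Zeilberger [4] show that convolution on a double category is in general only oplax, and give sufficient conditions for associativity.
- **Pullback axioms.** Zipping in all dimensions is the 2-Segal condition [5, 6], which gives coherent convolution products [7]. Feller, Garner, Kock, Proulx and Weber [8] show that these pullbacks imply unitality. Associativity of a monoid in spans does not imply the pentagon [9, §3.5].
- **Event structures.** Rideau and Winskel [10] characterise the copycat-invariant strategies in concurrent games. Paquet and Winskel [11] do so in the presence of symmetry.

To my knowledge, Theorem 4.13 of [1] remains the best abstract result on innocence.

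### 1.3 New results

Exactness, defined in §2, says that zipping holds up to zigzags relative to the four outer plays. A 4-simplex, defined in §5, is a compatible family of interactions on five arenas, built from the existing data.

**Theorem A.** *In any play system, $L$ and $R$ are invertible for all strategies if and only if the system is exact. In that case, with associator $\alpha=RL^{-1}$:*

1. *Invariant strategies are closed under composition. They form reflective subcategories, each equivalent to a presheaf category.*
2. *The reflection $J$ of copycat is a two-sided unit for them, and the triangle axiom holds.*
3. *If there are enough 4-simplices, arenas and invariant strategies form a bicategory.*

**Theorem B.** *Every groupoidal system is exact and all its strategies are invariant, so $J\cong I$. The associator $\alpha$ makes it a bicategory if and only if every triangulated pentagon extends to a 4-simplex.*

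In the next theorem, 0-strategies are presheaves and 1-strategies are fibrations in groupoids. The remaining terms are defined in §6.

**Theorem C.** *Let $X$ be a groupoidal system with chosen views, and let $n\in\{0,1\}$. If $n=0$, assume hiding is faithful, as it is in a strict system. The following are equivalent.*

1. *Innocent $n$-strategies are closed under composition.*
2. *Innocent $n$-strategies are closed under composition and include copycat.*
3. *Hiding is innocent and every factorisation category is $n$-connected.*

Theorem A obtains units with no fibration or pullback hypothesis. This goes beyond [1] and [8], and it applies to the nerve of any small double category for which $L$ and $R$ are invertible. Theorem B answers the bicategory question of [1] and covers saturated AJM games (§7). Theorem C shows that locality of copycat is redundant and that locality of hiding is necessary. It also replaces view-analyticity by the exact condition. Section 8 gives counterexamples to the natural stronger statements.

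Several ingredients are borrowed. The associativity criterion adapts Guitart's zigzag criterion [13], and maps like $L,R$ appear in [4]. Selecting strategies by invariance is the idea of [10]. The use of degenerate 3-simplices is inspired by [8], and the reflection is Kelly's construction for well-pointed endofunctors [14].

## 2. Exactness

Fix four arenas. Let $Z^L$ be the comma category of triples
$$(u\in X_{012},\ v\in X_{023},\ f:v_{02}\to u_{02}),$$
and let $Z^R$ be its mirror image. There are functors $X_{0123}\to Z^L$ and $X_{0123}\to Z^R$, the first being $w\mapsto(w_{012},w_{023},\mathrm{id})$.

Each of these three categories $K$ has functors to $X_{03},X_{01},X_{12},X_{23}$. Given objects $r,p_1,p_2,p_3$ of these, let $K[r;p]$ be the category of objects $k\in K$ equipped with maps
$$r\to k_{03},\qquad k_{i-1,i}\to p_i\quad(i=1,2,3).$$
Its morphisms are those of $K$ that commute with these maps.

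**Definition.** $X$ is **exact** if, for all arenas and all $r,p$, the functors from $X_{0123}[r;p]$ to $Z^L[r;p]$ and to $Z^R[r;p]$ are bijective on connected components.

**Lemma 1.** *$L$ and $R$ are always invertible if and only if $X$ is exact.*

*Proof.* Each $m_n$ preserves colimits in each variable. It therefore suffices to test $L$ and $R$ on representables $\mathsf yp_i$. By (1),
$$m_3(\mathsf yp_1,\mathsf yp_2,\mathsf yp_3)(r)=\pi_0\,X_{0123}[r;p].$$
Using (1) twice, $((\mathsf yp_1\,\mathsf yp_2)\,\mathsf yp_3)(r)$ is the set of objects of $Z^L[r;p]$, identified along morphisms of the forms $(g,\mathrm{id})$ and $(\mathrm{id},h)$. Every morphism $(g,h)$ is a composite of two such, so this set is $\pi_0Z^L[r;p]$. Under these identifications $L$ is the map in the definition. The argument for $R$ is the mirror image. ∎

**Lemma 2.** *Suppose hiding is a Grothendieck fibration, with fibres $F_r$. Then*
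$$(\sigma\tau)(r)=\operatorname*{colim}_{u\in F_r^{\mathrm{op}}}\ \sigma(u_{01})\times\tau(u_{12}).\tag{2}$$
*If the zipping functors are also equivalences, then $X$ is exact.*

*Proof.* Cartesian lifting is right adjoint to the inclusion of $F_r$ in the category of pairs $(u,\ r\to u_{02})$. The inclusion is therefore initial, which gives (2).

Let $P=X_{012}\times_{X_{02}}X_{023}$. The inclusion $P\to Z^L$ has right adjoint $(u,v,f)\mapsto(f^*u,v)$. Its counit is the identity on $v$. So the adjunction lifts to one between $P[r;p]$ and $Z^L[r;p]$: keep the maps involving $v$, and precompose the maps to $p_1,p_2$ with the projections of $f^*u\to u$. Adjoint functors are bijective on components.

The zipping equivalence induces an equivalence $X_{0123}[r;p]\to P[r;p]$. This proves the condition for $Z^L$, and $Z^R$ is symmetric. ∎

## 3. Associativity produces units

Assume $X$ is exact. We prove parts 1 and 2 of Theorem A. The pentagon axiom is not used.

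**Step 1: four identities.** We have
$$\alpha\circ(\lambda_\sigma\tau)=\lambda_{\sigma\tau},\qquad \alpha\circ(\rho_\sigma\tau)=\sigma\lambda_\tau,\qquad \alpha\circ\rho_{\sigma\tau}=\sigma\rho_\tau,\qquad \lambda_I=\rho_I.\tag{3}$$
To check the first three on a generator $\langle u;x,y\rangle$, apply $L$ and $R$ to, respectively,
$$\langle u_{0012};c_{u_0},x,y\rangle,\qquad\langle u_{0112};x,c_{u_1},y\rangle,\qquad\langle u_{0122};x,y,c_{u_2}\rangle.$$
Both sides of the fourth send $c_a$ to $\langle a_{000};c_a,c_a\rangle$.

By (3), $\sigma\tau$ is left-invariant whenever $\sigma$ is, and right-invariant whenever $\tau$ is. So invariant strategies compose.

**Step 2: the left reflection.** The identities (3) give
$$\lambda_{I\tau}=\alpha\circ(\lambda_I\tau)=\alpha\circ(\rho_I\tau)=I\lambda_\tau.\tag{4}$$
Call a map $f$ a *left equivalence* if $\mathrm{Hom}(f,\sigma)$ is bijective for every left-invariant $\sigma$.

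Every $\lambda_\tau$ is a left equivalence. Indeed, $f:\tau\to\sigma$ extends along it to $\lambda_\sigma^{-1}\circ If$. Any extension $g$ satisfies
$$\lambda_\sigma\circ g=Ig\circ\lambda_{I\tau}=Ig\circ I\lambda_\tau=If,$$
so the extension is unique.

Let $\tau_\infty$ be the colimit of the chain
$$\tau\xrightarrow{\lambda}I\tau\xrightarrow{\lambda}I(I\tau)\xrightarrow{\lambda}\cdots.$$
The functor $I(-)$ preserves this colimit. By (4), $\lambda_{\tau_\infty}$ is the comparison between the colimit of the chain and that of its tail, so it is invertible. Thus $\tau\to\tau_\infty$ is a left equivalence with left-invariant target. It is therefore the reflection into left-invariant strategies.

Let $j:I\to J$ be this reflection for $\tau=I$. For every $\tau$, the map
$$\ell_\tau=(j\tau)\circ\lambda_\tau:\tau\to J\tau$$
is again a left reflection. Its target is left-invariant by Step 1. Moreover, $j\tau$ is the composite of a chain of maps of the form $\lambda_\sigma\tau=\alpha^{-1}\circ\lambda_{\sigma\tau}$, each a left equivalence.

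**Step 3: $J$ is two-sided.** Naturality of $\rho$ and (3) give
$$\rho_J\circ j=(jI)\circ\rho_I=\ell_I.$$
Both $j$ and $\ell_I$ are left reflections of $I$, so $\rho_J$ is invertible. Hence $J$ is invariant, and $j$ is universal among maps from $I$ to invariant strategies.

The mirror construction has the same universal property, so it yields the same $j$ up to isomorphism. The mirror image of Step 2 now shows that
$$r_\sigma=(\sigma j)\circ\rho_\sigma:\sigma\to\sigma J$$
is the reflection into right-invariant strategies.

In particular, $\ell$ and $r$ are invertible on invariant strategies. The triangle axiom follows from naturality of $\alpha$ and (3):
$$\alpha\circ(r_\sigma\tau)=\sigma(j\tau)\circ\alpha\circ(\rho_\sigma\tau)=\sigma(j\tau)\circ\sigma\lambda_\tau=\sigma\ell_\tau.$$

**Step 4: the hom-categories.** The strategy $(J\sigma)J$ is invariant by Step 1. So $\sigma\to J\sigma\to(J\sigma)J$ is the reflection into invariant strategies.

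Invariant strategies are closed under colimits, because $I(-)$ and $(-)I$ preserve them. The reflections of the representables corepresent the evaluation functors, which preserve colimits and are jointly conservative. A cocomplete category with a set of such objects is a presheaf category [15, Theorem 5.26]. ∎

## 4. Copycat in a groupoidal system

Let $X$ be groupoidal. It is exact by Lemma 2. A morphism is *vertical* if hiding sends it to an identity.

Hiding $X_{AAA}\to X_{AA}$ has two sections, $p\mapsto p_{001}$ and $p\mapsto p_{011}$. Let $D(p)$ be the set of vertical isomorphisms $p_{001}\to p_{011}$. This is a presheaf. For $g:p'\to p$, the restriction $\theta\cdot g$ is the unique vertical $\theta'$ with
$$g_{011}\circ\theta'=\theta\circ g_{001}.\tag{5}$$

**Lemma 3.** *Copycat is a retract of $D$. Moreover, if $c_a\cdot f=c_a$, then $f=f_{00}$.*

*Proof.* Let $x=c_a\cdot f$, with $f:p\to a_{00}$. Both $f_{001}$ and $f_{011}$ are cartesian lifts of $f$ with target $a_{000}$. So there is a unique $\theta_x\in D(p)$ with $f_{011}\circ\theta_x=f_{001}$.

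Replacing $f$ by $k_{00}\circ f$ postcomposes both sides with $k_{000}$. Hence $\theta_x$ depends only on $x$. By uniqueness and (5), $x\mapsto\theta_x$ is natural. Projecting its defining equation to $01$ gives
$$f\circ(\theta_x)_{01}=f_{00}.\tag{6}$$

Define $D\to I$ by $\theta\mapsto c_{p_0}\cdot\theta_{01}^{-1}$. This is natural, because (5) projects to $g\circ\theta'_{01}=\theta_{01}\circ g_{00}$. By (6), $x\cdot(\theta_x)_{01}=c_a\cdot f_{00}=c_{p_0}$, so this map is a retraction.

Finally, $\theta_{c_a}=\mathrm{id}$, so (6) gives the last assertion. ∎

Let $U$ be the category of elements of the presheaf $u\mapsto I(u_{01})$ on $X_{AAB}$. Through hiding, it is fibred in groupoids over $X_{AB}$.

**Lemma 4.** *Every fibre $U_p$ is equivalent to a point. Hence the section $p\mapsto(p_{001},c_{p_0})$ is an equivalence $X_{AB}\to U$.*

*Proof.* The terminal strategy $1$ is left-invariant, since left-invariant strategies are reflective. By (2), $\pi_0U_p=(I1)(p)$ is a singleton.

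Let $g$ be an automorphism of $(p_{001},c_{p_0})$ in $U_p$. Then $g_{02}=\mathrm{id}$, and Lemma 3 gives $g_{01}=g_{00}$.

Consider the automorphisms $g_{0012}$ and $g_{0112}$ of $p_{0001}$. Both have $023$-face $g$. Their $012$-faces are $g_{001}$ and $g_{011}$, which both equal $g_{000}$. Since zipping is faithful, $g_{0012}=g_{0112}$. Taking $013$-faces gives $g=g_{002}=\mathrm{id}$. ∎

By (2) and Lemma 4,
$$(I\tau)(p)=\operatorname*{colim}_{(u,x)\in U_p^{\mathrm{op}}}\tau(u_{12})\cong\tau(p),$$
and this bijection is $\lambda$. With its mirror image, this proves the first sentence of Theorem B.

The support of $\sigma\tau$ depends only on the supports of $\sigma$ and $\tau$. Taking supports therefore shows that the boolean strategies of a groupoidal system form a category too.

## 5. The pentagon

Fix arenas $A_0,\dots,A_4$. A *cell* is a subset of $\{0,\dots,4\}$ with two, three or four elements. The *sides* are the cells $01,12,23,34,04$.

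Let $K$ be a set of cells closed under taking subcells. A **$K$-configuration** $z$ consists of objects $z_s\in X_s$ for $s\in K$ and isomorphisms $\phi_{s,t}:z_s|_t\to z_t$ for $t\subsetneq s$, such that
$$\phi_{s,t'}=\phi_{t,t'}\circ\phi_{s,t}|_{t'}\qquad(t'\subsetneq t\subsetneq s).$$
An isomorphism of configurations is a family of isomorphisms commuting with the $\phi$. We may *transport* a configuration along isomorphisms of any of its objects, by conjugating the $\phi$. A **4-simplex** is a configuration on all cells.

The five bracketings of a fourfold composite correspond to the five triangulations $T_i$ of the pentagon. Each consists of three triangles and their edges. With indices modulo 5, $T_{i+1}$ is obtained from $T_i$ by flipping a diagonal of the quadrilateral $Q_i$:

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| diagonals of $T_i$ | 02, 03 | 03, 13 | 13, 14 | 14, 24 | 24, 02 |
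| $Q_i$ | 0123 | 0134 | 1234 | 0124 | 0234 |

Put $K_i=T_i\cup T_{i+1}\cup\{Q_i\}$. A **triangulated pentagon** is a $T_1$-configuration.

A $T_i$-configuration $z$ and inputs $x_k\in\sigma_k(z_{k-1,k})$ determine an element $\langle z;x\rangle$ of the corresponding composite at $z_{04}$. It is defined recursively. Elements $e$ at $z_{ab}$ and $e'$ at $z_{bc}$ give the element $\langle z_{abc};e\cdot\phi,e'\cdot\phi\rangle\cdot\phi^{-1}$ at $z_{ac}$. By (1), this construction commutes with transport.

We say $X$ has **enough 4-simplices** if the elements $\langle z|_{T_1};x\rangle$, for 4-simplices $z$, always generate $((\sigma_1\sigma_2)\sigma_3)\sigma_4$.

**Lemma 5.** *Let $X$ be exact and let $z$ be a $K_i$-configuration. The associator between the bracketings $T_i$ and $T_{i+1}$ matches $\langle z|_{T_i};x\rangle$ with $\langle z|_{T_{i+1}};x\rangle$.*

*Proof.* Transport $z$ so that all subcells of $Q_i$ carry the restrictions of $z_{Q_i}$, with identity comparison maps. The claim is then the definition of $\alpha=RL^{-1}$. ∎

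**Proof of Theorem A(3).** By Lemma 5, going once around the pentagon of associators fixes every element coming from a 4-simplex. These elements generate, so the pentagon commutes. The units and the triangle axiom were given in §3. ∎

**Lemma 6.** *Let $X$ be groupoidal. Every element of $((\sigma_1\sigma_2)\sigma_3)\sigma_4$ at $r$ is $\langle z;x\rangle$ for a triangulated pentagon with $z_{04}=r$. Two such elements are equal exactly when the configurations are isomorphic by an isomorphism that is the identity on $r$ and matches the inputs.*

*Proof.* Lift isomorphisms along hiding in the triangles $034$, $023$, $012$, in that order. This makes any triangulated pentagon isomorphic, over $r$, to one whose $\phi$ are identities.

For these, apply (2) three times. Each fibre is a groupoid. So at each stage, equality in the colimit is witnessed by one isomorphism of the current triangle, lying over the isomorphism already obtained on its long edge. These three isomorphisms form the required isomorphism of configurations. The converse follows from (1). ∎

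**End of the proof of Theorem B.** If every triangulated pentagon extends, Lemma 6 gives enough 4-simplices, and Theorem A applies.

Conversely, assume the pentagon axiom. First, every $T_i$-configuration extends to $K_i$. Hiding lifts isomorphisms and zipping is essentially surjective, so some $z_{Q_i}$ restricts to the two given triangles, up to isomorphisms compatible on their common diagonal. Put the restrictions of $z_{Q_i}$ on the remaining cells, with the induced comparison maps.

Starting from a triangulated pentagon $z^1$, we obtain $K_i$-configurations $k^i$ for $i=1,\dots,5$, where $k^i$ restricts to $z^i$ on $T_i$ and to $z^{i+1}$ on $T_{i+1}$. All have the same five sides.

Take each $\sigma_k$ to be represented by the side $z^1_{k-1,k}$, with $x_k=\mathrm{id}$. Lemma 5 and the pentagon axiom give $\langle z^6;x\rangle=\langle z^1;x\rangle$. By Lemma 6 there is an isomorphism $\psi:z^6\to z^1$ that is the identity on all five sides.

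Transport $k^4$ and $k^5$ along $\psi$ on the cells they share with $T_1$. This leaves $z^4$ unchanged, since $T_4\cap T_1$ consists of sides. Now $k^i$ and $k^{i+1}$ agree on $T_{i+1}$ for all $i$ modulo 5. Every cell other than a side lies in a cyclically consecutive run of the $K_i$, and in the triangulations between them. So the $k^i$ glue to a 4-simplex extending $z^1$. ∎

**Remark 7.** In a strict system, an element of a fourfold composite is just a strictly matching triple of triangles, with inputs. The associators act by the zipping bijections. Hence the pentagon axiom depends only on objects, and passes to any strict system whose objects form a subsystem.

## 6. Innocence

### 6.1 Definitions

Let $\mathcal F_1(C)$ be the 2-category of fibrations in groupoids over $C$, equivalently of pseudofunctors $C^{\mathrm{op}}\to\mathbf{Gpd}$. Let $\mathcal F_0(C)$ consist of the faithful ones, whose fibres are equivalent to sets. It is equivalent to the category of presheaves on $C$.

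Let $X$ and $n$ be as in Theorem C. An **$n$-strategy** is an object of $\mathcal F_n(X_{AB})$. Composition is
$$S\bullet S'=\bigl(S\times_{X_{01}}X_{012}\times_{X_{12}}S'\to X_{012}\to X_{02}\bigr).$$
For $n=0$ this agrees with our earlier composition, by (2).

Composition is associative up to equivalence, since zipping identifies both bracketings with the pullback of the three strategies to $X_{0123}$. Copycat is a unit up to equivalence by Lemma 4 and its mirror image, since $I\bullet S$ is the pullback of $S$ to $U$.

Let $V\subseteq C$ be a full subcategory. Call $S\in\mathcal F_n(C)$ **$V$-innocent** if
$$S(p)\longrightarrow\operatorname*{bilim}_{(v\to p)\in(V/p)^{\mathrm{op}}}S(v)$$
is an equivalence for every $p$.

Put $Np=C(-,p)|_V$. The right-hand side above is $\mathrm{Hom}(Np,S|_V)$. By Yoneda's lemma and fullness of $V$, the innocent objects are, up to equivalence, those of the form
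$$p\mapsto\mathrm{Hom}(Np,B),\qquad B\in\mathcal F_n(V).\tag{7}$$
For $n=0$ this is Definition 4.2 of [1]. For $n=1$ it is the corresponding stack condition.

Now choose full subcategories of **views** $V_{AB}\subseteq X_{AB}$. Hiding is itself an $n$-strategy, namely $1\bullet1$, so it makes sense to ask whether it is innocent. Let $W\subseteq X_{012}$ be the full subcategory lying over $V_{02}$.

Take $u\in X_{012}$, a view $v\in V_{01}$, and $f:v\to u_{01}$. The **factorisation category** $\mathrm{Fact}(u,f)$ has objects
$$(w\in W,\ g:v\to w_{01},\ h:w\to u)\quad\text{with }h_{01}\circ g=f.$$
Its morphisms are those of $W$ that commute with $g$ and $h$. The mirror-image categories, for $f:v\to u_{12}$, also count as factorisation categories.

A category is **0-connected** if it is nonempty and connected, and **1-connected** if it is also simply connected. View-analyticity in [1] provides, in each factorisation category, an object with a map to every other. It therefore implies 0-connectedness.

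### 6.2 Proof of Theorem C

For a functor $K\to C$, write $\Gamma(K,S)$ for the groupoid of its lifts to $S$. This groupoid computes the bilimit of $S$ over $K^{\mathrm{op}}$. So $S$ is innocent exactly when every $\Gamma(C/p,S)\to\Gamma(V/p,S)$ is an equivalence.

**Lemma 8.** *Let $Y\to E\to C$ be fibrations in groupoids. Suppose $E\to C$ is $V$-innocent, and let $W\subseteq E$ be the preimage of $V$. Then $Y\to C$ is $V$-innocent if and only if $Y\to E$ is $W$-innocent.*

*Proof.* Consider the square of groupoids
$$\begin{array}{ccc}\Gamma(C/p,Y)&\to&\Gamma(V/p,Y)\\ \downarrow&&\downarrow\\ \Gamma(C/p,E)&\to&\Gamma(V/p,E).\end{array}$$
The vertical maps are isofibrations and the bottom map is an equivalence. So the top map is an equivalence if and only if it induces an equivalence of fibres over each $e\in\Gamma(C/p,E)$. These fibres are the groupoids of lifts to $Y$ of $e$ and of $e|_{V/p}$.

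Put $u=e(\mathrm{id}_p)$; every $u$ over $p$ arises in this way. Since $E\to C$ is fibred in groupoids, $E/u\to C/p$ is an equivalence. The lift $e$ induces a section of it, and hence equivalences $C/p\simeq E/u$ and $V/p\simeq W/u$ over $E$. The map of fibres is therefore equivalent to the map expressing $W$-innocence of $Y\to E$ at $u$. ∎

**(1)⇔(3).** Terminal strategies are innocent, so (1) implies that hiding is innocent. We may thus assume that hiding is innocent, and compare (1) with the condition on factorisation categories.

By Lemma 8, $S\bullet S'$ is innocent exactly when $u\mapsto S(u_{01})\times S'(u_{12})$ is $W$-innocent. Innocent objects are closed under products, and either strategy may be taken terminal. So (1) holds exactly when $u\mapsto S(u_{01})$ is $W$-innocent for every innocent $S$, together with the mirror statement.

Write $S$ in the form (7). The condition at $u$ is that
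$$\mathrm{Hom}(Nu_{01},B)\longrightarrow\operatorname*{bilim}_{w\to u}\mathrm{Hom}(Nw_{01},B)\simeq\mathrm{Hom}\Bigl(\operatorname*{bicolim}_{w\to u}Nw_{01},\,B\Bigr)$$
be an equivalence, where $w\to u$ ranges over $W/u$. By Yoneda's lemma, this holds for all $B$ exactly when
$$\operatorname*{bicolim}_{w\to u}Nw_{01}\longrightarrow Nu_{01}\tag{8}$$
is an equivalence in $\mathcal F_n(V_{01})$.

Bicolimits and equivalences there are pointwise. At a view $v$, we must take the bicolimit of the set-valued diagram $(w\to u)\mapsto\mathrm{Hom}(v,w_{01})$. For $n=0$ this is the set of components of its category of elements. For $n=1$ it is the fundamental groupoid of that category.

The category of elements is
$$\coprod_{f:v\to u_{01}}\mathrm{Fact}(u,f),$$
and (8) sends each summand to its index $f$. Hence (8) is an equivalence exactly when every summand is $n$-connected.

**(1)⇒(2).** By (1), hiding $X_{AAA}\to X_{AA}$ is innocent. In particular, restriction
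$$\Gamma(X_{AA}/p,\,X_{AAA})\to\Gamma(V_{AA}/p,\,X_{AAA})$$
is fully faithful. Apply this to the sections $q\mapsto q_{001}$ and $q\mapsto q_{011}$. It says that $D(p)\to\lim_{v\to p}D(v)$ is bijective, so $D$ is innocent.

By Lemma 3, $I$ is a retract of $D$. A retract of a bijection is a bijection, so $I$ is innocent.

The implication (2)⇒(1) is trivial. ∎

For $n=0$, if these conditions and the pentagon axiom hold, the innocent strategies form a sub-bicategory.

## 7. Applications

### 7.1 Schedules

Consider the oriented cycle with edges $0,\dots,n$ and base vertex $*$ between edges $n$ and $0$. The base vertex is the environment, the other vertices are programs, and the edges are arenas. A forward step is a P-move of its arena, and a backward step is an O-move.

Let $\mathrm{Wk}_n$ be the poset of finite walks from $*$, ordered by prefix, and let $\mathrm{Cl}_n$ be the subposet of closed walks. A monotone map $f:\{0,\dots,m\}\to\{0,\dots,n\}$ acts by replacing each step along $i$ by the path along $f^{-1}(i)$, in the same direction. This makes $\mathrm{Wk}$ and $\mathrm{Cl}$ simplicial posets. The elements of $\mathrm{Cl}_1$ are the usual alternating schedules of even length.

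**Lemma 9.** *Hiding is a fibration for $\mathrm{Wk}$ and a discrete fibration for $\mathrm{Cl}$. For all $0\le i<j\le n$, the map*
$$\mathrm{Wk}_{0\dots n}\to\mathrm{Wk}_{i\dots j}\times_{\mathrm{Wk}_{ij}}\mathrm{Wk}_{0\dots i\,j\dots n}$$
*is an isomorphism, and likewise for $\mathrm{Cl}$.*

*Proof.* In $\mathrm{Wk}$, the cartesian lift of $p\le u_{02}$ is the longest prefix of $u$ projecting to $p$. In $\mathrm{Cl}$, prefixes correspond to visits to $*$, and hiding preserves these visits bijectively.

A walk on $i\dots j$ is a sequence of excursions from its base vertex, of which the last may be unfinished. Each enters along $i$ or $j$, continues on the edges strictly between them, and exits along $i$ or $j$. Agreement on $ij$ says that these entries and exits match the visits of the other walk to its vertex between $i$ and $j$.

The unique common lift substitutes the $k$th excursion for the $k$th visit. Substitution preserves prefixes and closedness. ∎

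### 7.2 Games with symmetry and saturated AJM games

A *game with symmetry* is any fibration in groupoids $G\to\mathrm{Wk}_0$. Its plays may have nontrivial automorphisms. For a set of such games, define $X_{G_0\dots G_n}$ by pulling back $\prod_iG_i$ along $\mathrm{Cl}_n\to\mathrm{Wk}_0^{\,n+1}$.

Hiding is a composite of a pullback of $G_1\to\mathrm{Wk}_0$ and a pullback of $\mathrm{Cl}_2\to\mathrm{Cl}_1$. It is therefore fibred in groupoids. The isomorphisms of Lemma 9 persist after adding the labels in the $G_i$. For $n=3$ they give zipping. For $n=4$ they fill every strictly matching triangulated pentagon, and hence every triangulated pentagon by transport.

**Corollary 10.** *Games with symmetry and presheaf strategies form a bicategory, with copycat as identity.* ∎

An AJM game gives such a $G$. Its objects are the valid plays, with one morphism $s\to t$ when $s$ is equivalent to a prefix of $t$. Every morphism is cartesian, because the equivalence preserves length and is closed under prefixes. The resulting system is the saturated one of [1, Proposition 3.23], with plays of arrow games taken of even length.

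### 7.3 Hyland–Ong and Tsukada–Ong games

Hyland–Ong interactions are closed walks labelled by moves and pointers, with initial moves of $A_i$ pointing into $A_{i+1}$ for $i<n$. Substitution works unchanged, since each pointer of the glued walk lies in one of the two given walks. This system is strict and satisfies the pentagon.

Tsukada and Ong's system [12] is a game setting [1, Proposition 4.1]. Its morphisms are injections preserving moves, pointers and excursions from $*$. They zip by taking unions, so the system is strict, and Remark 7 gives the pentagon. It is local and view-analytic [1, Propositions 4.8 and 4.11], so its innocent sheaves form a bicategory.

Its morphisms are monic, so its factorisation categories are preorders. By view-analyticity they have initial objects. Theorem C therefore shows that its innocent groupoid-valued strategies compose as well.

### 7.4 Unfinished plays

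Repeat §7.2 with $\mathrm{Wk}$ in place of $\mathrm{Cl}$, and with each $G$ a discrete fibration. Lemmas 2 and 9 show that this system is exact and has enough 4-simplices. It is not groupoidal in general, but Theorem A applies.

**Proposition 11.** *Here a strategy is invariant exactly when it is receptive: restriction $\tau(qo)\to\tau(q)$ is bijective for every closed play $q$ and every further move $o$.*

*Proof.* If $p$ is a prefix of a copycat play, there is a least $a$ with $p\le a_{00}$. So $I$ is the boolean strategy of such prefixes. At closed plays, $\lambda$ is bijective by Theorem B for the closed system.

The fibre of hiding over $qo$ is a disjoint union of trees with roots $uo$, where $u$ lies over $q$. The colimit (2) is the sum of the values at these roots. By Lemma 4 for the closed system, the copycat factor is nonempty exactly for $u=q_{001}$.

Thus, for $\tau:A\to B$, the set $(I\tau)(qo)$ is $\tau(qo)$ if $o$ is in $B$, and $\tau(q)$ if $o$ is in $A$. The map $\lambda$ is the identity in the first case and restriction in the second. The mirror argument treats $\rho$. ∎

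So Theorem A produces a bicategory in a model where copycat is not a unit for all presheaves.

## 8. Sharpness

Several examples use the following construction. Take arenas $0,\dots,d$ and a contravariant functor $Y$ from nonempty sets of arenas to small categories. On a weakly increasing list, let $X$ be the value of $Y$ on its set of entries. On any other list, let $X$ be empty.

Insertions are then identities. On lists that are not strictly increasing, hiding is an identity or has empty domain, and the zipping functors are isomorphisms. Unspecified values of $Y$ are terminal.

**Example 1: zipping on objects is insufficient.** Let $d=3$ and $Y_{03}=\{0<1\}$. Let $F,G$ be presheaves on $Y_{03}$ whose values are all $\{a,b\}$. Restriction is the identity for $F$ and constant for $G$. Let $Y_{013}$ and $Y_{023}$ be their respective categories of elements. Let $Y_{0123}$ be the discrete category on their four common objects.

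This satisfies Definition 2.14 of [1]. But for terminal strategies, $1(11)\cong F$ and $(11)1\cong G$, which are not isomorphic. So Theorem 2.15 needs correction as worded in the arXiv version. Theorem B includes the corrected statement, with pullbacks of categories.

**Example 2: a finite strict game setting with no coherent associator.** This is the Fibonacci fusion rule; compare [9, §3.5]. There is one arena, and all categories are discrete.

An object in dimension $n\le3$ labels each pair $i<j$ by $0$ or $1$, so that no triangle has exactly one label $1$. For $n=3$, require also that the diagonals $02,13$ have equal labels when the four sides are all $1$. Repeated vertices receive the label $0$.

If all four sides are $1$, each diagonal admits both labels. If some side is $0$, each diagonal admits at most one label, and admits one exactly when the other three sides form an allowed triple. So zipping is bijective.

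By naturality with respect to maps from representables, any associator acts on diagonal labels by bijections depending only on the four sides. The only freedom is a permutation $\pi=\pi^{-1}$ of $\{0,1\}$, used when all sides are $1$.

Take a pentagon with all sides $1$. Each triangulation has three labellings $(x,y)\ne(0,0)$, where $x$ labels the diagonal to be flipped next. Each of the five flips is the same permutation:
$$\Phi(1,0)=(0,1),\qquad\Phi(x,1)=(1,\pi x).$$
The pentagon axiom requires $\Phi^5=\mathrm{id}$. On three points this forces $\Phi=\mathrm{id}$, which is false. So a game setting need not give a bicategory, whatever associator is chosen.

**Example 3: the chain defining $J$ can be infinite.** Take one arena and $X_n=C^{n+1}$, where $C$ is the infinite fence $0<1>2<3>\cdots$. Hiding is a projection and the zipping functors are isomorphisms, so $X$ is exact.

The support of $I$ is the relation "has a common upper bound". By (2), the supports of $I,\ II,\ I(II),\dots$ are its relational powers, which strictly increase. No finite stage is invariant. In particular, the first sentence of Theorem B fails for general fibrations.

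**Example 4: replacing sheaves by stacks does not preserve presheaf innocence.** Let $Q=\{\bot<a,b<\top\}$ be the four-element Boolean lattice, and let $H=\mathbb Z/2$. Take $d=2$ and
$$Y_{02}=Q,\qquad Y_{01}=Y_{012}=Q\times BH,$$
with identity and projection maps. Every object except $\top$ is a view.

The system is groupoidal. Each $V/p$ has an initial object, so the hiding $Q\times BH\to Q$ is innocent, as are the empty and identity hidings. Each nonempty outer projection is an identity or has terminal codomain, so every factorisation category has an initial object. It is given by $v$ in the first case and by $\bot$ in the second, and is initial even among factorisations through non-views. Thus the system is view-analytic, and its innocent 1-strategies compose.

Define a presheaf on $Y_{01}$ by
$$\sigma(\bot)=1,\qquad\sigma(a)=\sigma(b)=H,\qquad\sigma(\top)=H\times H,$$
with the two projections as restrictions and $H$ acting by translation, diagonally on $H\times H$. It is innocent.

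By (2), its composite with the terminal strategy is $\sigma/H$. This has one element on every view and two on $\top$, so it is not innocent. Faithfulness of hiding therefore cannot be dropped from Theorem C for $n=0$.

**Example 5: view-analyticity is not necessary.** Take $d=1$ and $Y_{01}=\{a<c>b\}$, and let every play be a view. All strategies are innocent. View-analyticity of the projection $Y_{01}\to Y_0=1$ at $c$ would require a least element of $Y_{01}$, and there is none.

**Scope.** For general exact systems, having enough 4-simplices is proved only to be sufficient for the pentagon. For 1-strategies, the category laws are proved up to equivalence; tricategorical coherence is not claimed.
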